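# A Short Proof for Differentially Private Clustering in Data Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epasto, Mukherjee and Zhong showed that Euclidean $k$-means can be solved with differential privacy under continual release, in space polylogarithmic in the stream length $T$. Their proof combines quadtrees, private heavy hitters, continual counters, the sparse vector technique and a decomposition into rings and epochs.

We derive their main theorem from a single merge-and-reduce tree with a fixed schedule. Each node privately summarizes the points it can afford to summarize and passes the others to its parent. The argument gives stronger bounds: pure $\varepsilon$-differential privacy, a $(1+\gamma)$-multiplicative approximation, additive error $\tilde O_\gamma(kd/\varepsilon)$, and $\tilde O_\gamma(kd)$ words of space. The original theorem makes no claim about running time, and our algorithm takes exponential time.

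## 1 Introduction

A streaming algorithm reads its input once and stores little of it. In the *continual release* setting it must also publish a solution after every arrival. For $k$-means and $k$-median, the standard method is to maintain a small coreset by merge and reduce [BS80, HM04].

When the points describe people, the whole sequence of solutions should be differentially private (DP) [DMNS06, DNPR10]. Epasto, Mukherjee and Zhong [EMZ23] gave the first such algorithms with sublinear space. In this work we give a short proof of their main theorem. Its only privacy primitives are the Laplace and exponential mechanisms.

### 1.1 Differential Privacy Model and Clustering Problem

The input is a stream $x_1,\dots,x_T$ in the unit ball of $\mathbb R^d$, with $T\ge2$. We write $\mathcal S_t$ for its first $t$ points. Two streams are *neighbors* if they differ in one position. An algorithm is $(\varepsilon,\delta)$-DP if the probabilities $p,p'$ that it assigns to any set of output sequences on two neighbors satisfy $p\le e^\varepsilon p'+\delta$. It is $\varepsilon$-DP if this holds with $\delta=0$.

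We take $0<\gamma<1$, $0\le\delta<1$ and $0<\varepsilon\le1$. The convention $\varepsilon=O(1)$ is implicit in [EMZ23], where an error term $kM$ is bounded by $kM/\varepsilon$. For a larger constant $\varepsilon$, run our algorithm with $\varepsilon=1$.

For a weighted set $X$ and $k$ centers $C$, let $\mathsf{cost}(C,X)$ be the weighted sum of $\mathrm{dist}(x,C)^z$ over $x\in X$. Here $z=1$ gives $k$-median and $z=2$ gives $k$-means. The minimum over $C$ is $\mathsf{opt}(X)$.

A word holds one number, so a point occupies $d$ words. The notation $\tilde O_\gamma$ hides factors polynomial in $1/\gamma$ and $\log(kT)$.

### 1.2 Our Results

**Theorem 1 (Main).** *For $k$-means and for $k$-median, there is a streaming algorithm that outputs $k$ centers $C_t$ at each time $t\in[T]$, with the following guarantees.*

1. *(Privacy) It is $\varepsilon$-DP under continual release.*
2. *(Accuracy) With probability at least $1-1/T^2$, for all $t$ simultaneously,*
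$$\mathsf{cost}(C_t,\mathcal S_t)\le(1+\gamma)\,\mathsf{opt}(\mathcal S_t)+\tilde O_\gamma(kd/\varepsilon).$$
3. *(Space) It always uses $\tilde O_\gamma(kd)$ words, which is the space of $\tilde O_\gamma(k)$ points.*

The main theorem of [EMZ23] is stated in terms of an offline algorithm. For $\kappa\ge1$ and $\eta_1,\eta_2\ge0$, they call $Q$ a *$(\kappa,\eta_1,\eta_2)$-semicoreset* of $P$ if every set $C$ of $k$ centers satisfies
$$\tfrac1\kappa\,\mathsf{cost}(C,P)-\eta_1\mathsf{opt}(P)-\eta_2\le\mathsf{cost}(C,Q)\le\kappa\,\mathsf{cost}(C,P)+\eta_2 .$$

**Theorem 2 ([EMZ23, Theorem 1]).** *Let $\mathcal A$ be an $(\varepsilon,\delta)$-DP $(\kappa,\eta_1,\eta_2)$-semicoreset algorithm for $k$-means, with space $S_{\mathcal A}(\cdot)$ and output size $SZ_{\mathcal A}(\cdot)$. Let $C_M>0$ be arbitrary and put $M=d^3\eta_2/C_M$. Then some streaming algorithm outputs $k$ centers $C_t$ at each time $t$, with the following guarantees.*

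1. *(Privacy) It is $(3\varepsilon,\delta)$-DP under continual release.*
2. *(Accuracy) With probability at least $1-1/T^2$, the value $\mathsf{cost}(C_t,\mathcal S_t)$ is at most*
$$\kappa\Big((1+\gamma)C_M+\eta_1+\tfrac{(1+\gamma)^4}{(1-\gamma)^3}(\kappa+C_M)\Big)\mathsf{opt}(\mathcal S_t)+\tilde O_\gamma\Big(\frac\kappa\varepsilon\Big(\frac{C_Mk^2}{d}+kM\Big)\Big).$$
3. *(Space) It uses $\tilde O_\gamma(S_{\mathcal A}(M)+SZ_{\mathcal A}(M)+M+k)$ space, where a stored point counts as one unit, as in [EMZ23].*

The original statement allows a slightly larger failure probability. We deduce Theorem 2 from Theorem 1 for every $\mathcal A$ and every $C_M$.

**Remark.** Theorem 1 also implies both applications in [EMZ23, Theorems 2 and 3]. In the second, it removes the factor $2^{O_\gamma(d)}$ from the space and the additive error.

**Remark.** Our algorithm meets the bounds of Theorem 2 without calling $\mathcal A$. It takes time $\exp(\tilde O_\gamma(kd))$ per step. The theorems of [EMZ23] do not bound time, and they assume an offline $(1+\gamma)$-approximation for $k$-means. Their construction is efficient apart from its black boxes, and we do not reproduce that feature.

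### 1.3 Related Work

Private coresets originate with Feldman, Fiat, Kaplan and Nissim [FFKN09]. The offline algorithms used in [EMZ23] are those of [KS18] and [GKM20]. Dupré la Tour, Henzinger and Saulpic [DHS23, DHS24] treat continual release with insertions and deletions, without aiming at small space.

**Subsequent Works.** The closest later result is by Cohen et al. [C+26]. They privatize Meyerson's sketch using a private dense-ball algorithm and a continual counter. Their algorithm runs in polynomial time and changes its centers rarely. Under pure DP it has additive error $\tilde O(k^3d/\varepsilon)$ and space $\mathrm{poly}(kd\log T/\varepsilon)$. Its ratio is a fixed constant, so it does not yield Theorem 2, where the ratio can approach 1. The framework of Gogate, Tomashevsky and Zhou [GTZ26] applies to the related task of releasing the clustering cost.

### 1.4 Our Techniques

**Why naive merge and reduce fails.** A private summary of a block has additive error, because it cannot represent isolated points. Over the stream, this error grows with the number of blocks.

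**Our Approach.** We postpone the isolated points. A reduce step privately chooses $k$ balls, and *retires* the points in the well-populated ones by replacing them with a private summary. The few other points stay secret and move up the tree. The summary and these survivors together approximate the block with *no additive error*, so the usual merge-and-reduce induction applies. We pay additively for survivors only when we output a solution, and only for those currently in memory.

Privacy follows because, once the private choices are fixed, each point is retired or kept independently of the others. A change to one input therefore affects only its $O(\log T)$ ancestors.

**Summarizing the balls.** We write a point's cost as the cost of its ball's center plus a correction, and clip the correction at the scale of the radius. Noisy counts handle the first part. The second part has low sensitivity, so one exponential mechanism summarizes all $k$ balls at once.

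**Saving space.** These ideas alone would store $\tilde O_\gamma(kd/\varepsilon)$ points. Subsampling removes the factor $1/\varepsilon$, and keeping a short sketch of each point removes the factor $d$. This lets us cover Theorem 2 even when $M$ is small.

**Comparison with earlier techniques.** From [EMZ23] we keep the idea of charging the error of a small-radius summary to the clustering cost. They need an online bicriteria solution for the whole stream to do this, whereas our charging takes place inside one block.

Several other ingredients are borrowed. Removing covered points and recursing appears in [MP04], and privately in [FFKN09]. Selecting a small synopsis by the exponential mechanism is due to [BLR08]. Subtracting the cost of a nearby center follows [FL11]. Amplification by sampling is from [KLNRS08]. Using privacy to protect the randomness of a sketch follows [DFHPRR15, HKMMS20].

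## 2 Differentially Private Clustering Framework

This section gives the algorithm and proves Theorems 1 and 2. Appendix A states the standard facts we use, and Appendix B treats the reduce step. Set
$$L=\lceil\log_2T\rceil,\qquad \alpha=1/\lceil100L/\gamma\rceil,\qquad \beta=1/(7T^3),\qquad w=\lceil1/\varepsilon\rceil .$$

**Grid.** Let $G$ consist of the points of the unit ball whose coordinates are multiples of $1/(T\sqrt d)$. After scaling, these are integer vectors of $\ell_1$-norm at most $Td$, so $|G|\le2^d\binom{Td+d}{d}=T^{O(d)}$. Rounding coordinates toward zero maps the ball into $G$ and moves each point by at most $1/T$.

For $x\in G$ and $C\in G^k$, define
$$\phi(x,C)=\mathrm{dist}(x,C)^z+1/T\in[1/T,\,5],$$
and likewise $\phi(x,c)$ for a single center $c$. Let $\Phi(C,X)$ be the weighted sum of $\phi(x,C)$ over $x\in X$. Unions of weighted sets add weights. We say that $Y$ *$a$-approximates* $X$ if
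$$|\Phi(C,Y)-\Phi(C,X)|\le a\,\Phi(C,X)\quad\text{for all }C\in G^k .$$

**Lemma 1.** *There is a fixed family $\mathcal D$ of weighted subsets of $G$, each with at most $s=\tilde O_\gamma(k)$ points, such that $\ln|\mathcal D|=\tilde O_\gamma(kd)$ and the following holds. Every weighted $X\subseteq G$ of total weight $W$ is $\alpha$-approximated by $W\cdot D$ for some $D\in\mathcal D$, where $W\cdot D$ denotes $D$ with its weights multiplied by $W$.*

*Proof.* Let $s$ be the size in Fact 3 for error $\alpha/2$. Let $\mathcal D$ contain all sets of at most $s$ grid points whose weights are multiples of $\alpha/(10sT)$ in $[0,2]$. The bound on $|\mathcal D|$ follows by counting.

We may assume $W=1$. Take the coreset of $X$ from Fact 3. Sending the centers to infinity shows that its total weight is within $\alpha/2$ of 1, so it $(\alpha/2)$-approximates $X$. Rounding its weights down to permitted values changes $\Phi$ by at most $\alpha/(2T)\le(\alpha/2)\Phi(C,X)$. ∎

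Let $\mathsf{Compress}(X)$ be the first such $W\cdot D$ found by enumeration. The remaining parameters are
$$\mathcal Q=\{n\cdot D: n\in\{0,\dots,T\},\ D\in\mathcal D\},\qquad J=L+3,\qquad N=|\mathcal Q|+(J+1)|G|^k,$$
$$m=\Big\lceil\frac1\alpha\Big(\frac{\ln N}{k}+\ln\frac k\beta\Big)\Big\rceil,\qquad b=\frac{512\,km}{\alpha^2},\qquad B=(J+2)b .$$
Thus $B=\tilde O_\gamma(kd)$, and
$$\alpha km\ge\ln(N/\beta),\qquad \alpha m\ge\ln(k/\beta),\qquad m\ge\ln(|G|/\beta).\tag{1}$$

**Records.** The *record* $u$ of a point $x\in G$ consists of a serial number, a fresh sketching map $\Pi$, and $\Pi x$. The map comes from Fact 4, with error $\alpha$ and failure probability $\xi=\beta/(kT)$. A record occupies $\tilde O_\gamma(1)$ words and provides the estimates
$$u(c)=\min\{5,\ \mathrm{est}(\Pi x-\Pi c)^{z/2}+1/T\},\qquad u(C)=\min_{c\in C}u(c).$$

We say that $u$ *errs at* $c$ if $|u(c)-\phi(x,c)|>\alpha\phi(x,c)$. For fixed $c\in G$, this has probability at most $\xi$. If $u$ errs at no center of $C$, then $|u(C)-\phi(x,C)|\le\alpha\phi(x,C)$. Inside $\Phi$, and in statements about approximation, a set of records stands for its underlying points.

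**Main Algorithm.** The subroutine $\mathsf{DP\text{-}Reduce}$ takes a set $P$ of records and produces a *message*. The message includes centers $F\in G^k$ and a summary $Q\in\mathcal Q$. It also marks some records as *retired*, and whether $u$ is retired depends only on $u$ and the message.

> **Algorithm 1: Main Algorithm**
>
> Split time into windows of length $w$, and choose one position in each, uniformly and independently. Maintain nodes $(R,Y)$, where $R$ is a set of records and $Y$ is a weighted set. At time $t$:
>
> 1. If a window of length $w$ ends at $t$, round its chosen point to $G$, form its record $u$, and create the node $(\{u\},\emptyset)$ of height 0.
> 2. While two nodes $(R_1,Y_1)$ and $(R_2,Y_2)$ have the same height $h$:
>    - Run $\mathsf{DP\text{-}Reduce}(R_1\cup R_2)$, obtaining a summary $Q$.
>    - Let $R$ be the unretired records, keeping only the $B$ oldest if there are more.
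>    - Replace the two nodes by $(R,\ \mathsf{Compress}(Y_1\cup Y_2\cup Q))$, of height $h+1$.
> 3. Let $Y^t$ be the union of the sets $Y$ of the current nodes. Output the first $C_t\in G^k$ minimizing $\Phi(C_t,Y^t)$.

The shape of the tree does not depend on the data. Heights are at most $L$, and there are fewer than $T$ calls to $\mathsf{DP\text{-}Reduce}$. The *transcript* is the sequence of all their messages.

**Analysis.** Call two sets of records *adjacent* if each arises from a common set by adding at most one record. The following theorem is proved in Appendix B.

**Theorem 3 ($\mathsf{DP\text{-}Reduce}$).** *On a set $P$ of at most $T$ records, $\mathsf{DP\text{-}Reduce}$ has the following guarantees.*

1. *(Privacy) The densities of its message on adjacent inputs are within a factor $e^{6\alpha}$.*
2. *(Accuracy) With probability at least $1-3\beta$ over its own coins, the following implication holds. Suppose that*
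   - *(a) at most $m$ records err at any one point of $G$, and*
   - *(b) no record errs at a center of $F$.*

   *Then the set $U$ of unretired records has $|U|\le B$, and $U\cup Q$ $21\alpha$-approximates $P$.*
3. *(Space) It uses $\tilde O_\gamma(kd)$ words beyond its input.*

**Privacy.** We first bound the influence of one record. The same bound then controls the errors of the sketches.

**Lemma 2.** *Replacing one record by another with the same serial number changes the probability of any set of transcripts by a factor of at most 2.*

*Proof.* Fix a transcript. Together with the records, it determines the input of every call. A call that is not an ancestor of the replaced record has the same input in both runs.

The inputs of each ancestor are adjacent, by induction up the tree. Indeed, adjacency is preserved by taking the union with a common set, and by deleting the records that a fixed message retires. It is also preserved by keeping the $B$ oldest records: if $Z$ is the common set, both results consist of the $\min(B-1,|Z|)$ oldest records of $Z$ and at most one more.

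The density of the transcript is the product of the conditional densities of its messages. At most $L$ factors differ, so the ratio is at most $e^{6L\alpha}\le2$. ∎

**Lemma 3.** *With probability at least $1-3T\beta$, conditions (a) and (b) hold in every call.*

*Proof.* Fix the sampled points, so that the records are independent. By (1), the probability that some $m$ records err at a common grid point is at most $|G|(T\xi)^m\le|G|e^{-m}\le\beta$. This gives (a).

For (b), consider the event that a given record $u$ errs at a center of some $F$ in the transcript. Compare with a run in which $u$ is replaced by an independent record of the same point. The transcript of that run is independent of $u$ and lists at most $kT$ such centers, so there the event has probability at most $kT\xi=\beta$. Apply Lemma 2 for each value of the records, and average. In the true run the event then has probability at most $2\beta$. A union bound over at most $T$ records finishes the proof. ∎

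### 2.1 Proofs of Theorem 1 and Theorem 2

*Proof of Theorem 1.*

**Privacy.** The outputs are a function of the transcript. Let two streams differ at position $i$ of some window, and fix the chosen positions in all other windows. Let $p_j$ and $p'_j$ be the probabilities of an output event under the two streams when position $j$ of this window is chosen.

Then $p'_j=p_j$ for $j\ne i$. Lemma 2, averaged over the sketches, gives $p'_i\le2\min_jp_j$. Hence
$$\sum_jp'_j\le\sum_jp_j+\min_jp_j\le\Big(1+\frac1w\Big)\sum_jp_j\le e^\varepsilon\sum_jp_j .$$

**Accuracy.** Let $Z_t$ be the multiset of points whose records have been formed by time $t$. For fixed $C\in G^k$, the value $\Phi(C,Z_t)$ is a sum of independent variables in $[0,5]$. Its mean $\mu$ satisfies
$$|w\mu-\mathsf{cost}(C,\mathcal S_t)|=O(w).$$
This is because fewer than $w$ points lie in an unfinished window, while rounding and the term $1/T$ contribute $O(1/T)$ per point.

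Apply Fact 5 with $\lambda=3km$ to the variables divided by 5. By (1),
$$|\Phi(C,Z_t)-\mu|\le\alpha\mu+15km$$
except with probability $2\beta/N$. This therefore holds for all $C$ and $t$, except with probability $T\beta$.

By Theorem 3 and Lemma 3, the accuracy conclusion of Theorem 3 holds in every call, except with probability $6T\beta$. The total failure probability is at most $7T\beta=1/T^2$. Assume that no failure occurs.

Then the cap of $B$ records never discards anything. Each merge makes one $21\alpha$-approximation and one $\alpha$-approximation, so it multiplies the $\Phi$-value of the nodes' contents by a factor in $[1-22\alpha,\,e^{22\alpha}]$. Let $R^t$ be the set of records held at time $t$. By induction on height,
$$(1-22\alpha)^L\,\Phi(C,Z_t)\le\Phi(C,R^t\cup Y^t)\le e^{22L\alpha}\,\Phi(C,Z_t).$$
Also $\Phi(C,R^t)\le5(L+1)B$. Combining these bounds, for all $C\in G^k$,
$$(1-23L\alpha)\,\mathsf{cost}(C,\mathcal S_t)-O(wLB)\ \le\ w\,\Phi(C,Y^t)\ \le\ e^{23L\alpha}\,\mathsf{cost}(C,\mathcal S_t)+O(wLB).$$

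Optimal centers may be taken in the unit ball. Rounding them gives $C^*\in G^k$ of cost at most $\mathsf{opt}(\mathcal S_t)+O(1)$. Use the left inequality for $C_t$ and the right one for $C^*$, together with $\Phi(C_t,Y^t)\le\Phi(C^*,Y^t)$. The resulting ratio is
$$\frac{e^{23L\alpha}}{1-23L\alpha}\le\frac1{1-46L\alpha}\le1+\gamma,$$
and the additive error is $O(wLB)=\tilde O_\gamma(kd/\varepsilon)$.

**Space.** At most $L+2$ nodes exist at once, each with at most $B$ records and $s$ points. Messages are not kept. The enumerations of $\mathcal D$ and $G^k$ hold a constant number of elements at a time. The total is $\tilde O_\gamma(kd)$ words. ∎

*Proof of Theorem 2.* Use the algorithm of Theorem 1. The privacy, ratio and space bounds are immediate, since $\kappa\ge1$.

For the additive error, we first show that $\kappa\eta_2\ge2$. Let $v$ be a unit vector, and let $C$ have one center at $v$ and the others far away. The neighboring inputs $\{v\}$ and $\{-v\}$ both have optimum 0. The output $Q$ of $\mathcal A$ satisfies $\mathsf{cost}(C,Q)\le\eta_2$ on the first and $\mathsf{cost}(C,Q)\ge4/\kappa-\eta_2$ on the second. If $\kappa\eta_2<2$, these events are disjoint, which contradicts privacy. The contradiction persists if $\mathcal A$ may fail with any probability below $(1-\delta)/(1+e^\varepsilon)$.

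By the AM–GM inequality,
$$\kappa\Big(\frac{C_Mk^2}{d}+\frac{kd^3\eta_2}{C_M}\Big)\ge2k^{3/2}d\sqrt{\kappa^2\eta_2}\ge kd .$$
So the additive error of Theorem 1 is within the required bound. ∎

## 3 Conclusion and Future Work

Merge and reduce works under differential privacy once a node may pass its isolated points upward in secret. This proves the main theorem of [EMZ23], with space and additive error nearly linear in $kd$. It remains to determine which approximation ratios are attainable with these bounds in polynomial time. See [G+26] for work on the computational hardness of private coresets.

## A Preliminaries

**Differential Privacy background.**

**Fact 1 (Laplace mechanism [DMNS06]).** Suppose a vector changes by at most 2 in $\ell_1$-norm between adjacent inputs. Adding independent $\mathsf{Lap}(1/\alpha)$ noise to its coordinates is $2\alpha$-DP. Each noise term exceeds $a$ in absolute value with probability $e^{-\alpha a}$.

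**Fact 2 (Exponential mechanism [MT07]).** Suppose each of at most $N$ candidates has a loss $\ell$ that changes by at most $\Delta$ between adjacent inputs. Sampling a candidate with probability proportional to $e^{-\alpha\ell/\Delta}$ is $2\alpha$-DP. With probability at least $1-\beta$, its loss exceeds the minimum by at most $(\Delta/\alpha)\ln(N/\beta)$.

**Non-private tools.** Small non-private coresets are also assumed in [EMZ23]. We need only their existence.

**Fact 3 (Coresets [HV20, BCPSS24]).** Let $z\in\{1,2\}$ and $0<a<1/2$. Every finite weighted set in $\mathbb R^d$ has a nonnegatively reweighted subset of $k\cdot\mathrm{poly}(1/a,\log 2k)$ points that preserves the cost of every set of $k$ centers within a factor $1\pm a$.

All weights in this paper are rational, so the version of Fact 3 for multisets suffices after scaling.

**Fact 4 (Norm sketch [AMS99]).** There are a random linear map $\Pi:\mathbb R^d\to\mathbb R^q$, with $q=O(\alpha^{-2}\log(1/\xi))$, and a nonnegative estimator $\mathrm{est}$ with the following properties. Both can be stored and evaluated in $O(q)$ words. For each fixed $y$, we have $|\mathrm{est}(\Pi y)-\|y\|^2|\le\alpha\|y\|^2$ with probability at least $1-\xi$.

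**Fact 5 (Chernoff bound).** Let $V$ be a sum of independent variables in $[0,1]$, with mean $\mu$. For $0<\alpha\le1$ and $\lambda>0$,
$$\Pr[|V-\mu|>\alpha\mu+\lambda]\le2e^{-\alpha\lambda/3}.$$
This follows from the usual bound $2e^{-a^2/(2\mu+a)}$ at $a=\alpha\mu+\lambda$.

## B DP Reduce Algorithm

Write $\mathrm{clip}_\tau(y)=\max\{-\tau,\min\{y,\tau\}\}$.

> **Algorithm 2: $\mathsf{DP\text{-}Reduce}(P)$**
>
> 1. **Choose balls.** Use Fact 2 with $\Delta=1$ to select $F=(f_1,\dots,f_k)\in G^k$ and $j\in\{0,\dots,J\}$, with loss
> $$\ell_1(F,j)=|\{u\in P:u(F)\ge2^j/T\}|+jb .$$
> Put $\rho=2^j/T$ and $\tau=4\rho/\alpha$.
>
> 2. **Count.** Put each $u\in P$ with $u(F)<\rho$ into $P_i$, where $i$ is the first index with $u(f_i)=u(F)$. Let $\hat n_i=|P_i|+\mathsf{Lap}(1/\alpha)$ and $H=\{i:\hat n_i\ge b/k\}$. Retire the records in $\bigcup_{i\in H}P_i$.
>
> 3. **Summarize.** If $H=\emptyset$, let $Q=\emptyset$. Otherwise define
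> $$g(C)=\sum_{i\in H}\Big(\hat n_i\,\phi(f_i,C)+\sum_{u\in P_i}\mathrm{clip}_\tau\big(u(C)-\phi(f_i,C)\big)\Big),$$
> and use Fact 2 with $\Delta=2\tau$ to select $Q\in\mathcal Q$, with loss
> $$\ell_2(Q)=\max_{C\in G^k}\Big(|\Phi(C,Q)-g(C)|-6\alpha\,\Phi(C,Q)\Big).$$
>
> The message is $(F,j,\hat n,Q)$.

### B.1 Proof of Theorem 3

**Privacy.** Compare adjacent inputs, holding the results of earlier steps fixed. The loss $\ell_1$ changes by at most 1. The counts $|P_i|$ change by at most 2 in total. Each $g(C)$, and hence the loss $\ell_2$, changes by at most $2\tau$. Each step is therefore $2\alpha$-DP, and the three density ratios multiply to at most $e^{6\alpha}$.

**Accuracy.** By Facts 1 and 2 and (1), the following hold with probability at least $1-3\beta$:

- $\ell_1(F,j)\le\min\ell_1+km$;
- $|\hat n_i-|P_i||\le m$ for all $i$;
- $\ell_2(Q)\le\min\ell_2+2km\tau$, if $H\ne\emptyset$.

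Assume these, together with (a) and (b). Let $X=P\setminus U$ be the set of retired records.

*Few records survive.* Since $2^J/T>5$, we have $\ell_1(F,J)=Jb$. So at most $Jb+km$ records have $u(F)\ge\rho$. Each $P_i$ with $i\notin H$ has at most $b/k+m$ records. Hence $|U|\le Jb+b+2km\le B$.

If $H=\emptyset$, then $U\cup Q=P$ and we are done. Otherwise, each $i\in H$ has $|P_i|\ge b/k-m\ge m/\alpha$. In particular some record has $1/T\le u(F)<\rho$, so $j\ge1$. Let $C\in G^k$ be arbitrary.

*Every solution pays for the radius.* We have $\ell_1(C,j-1)\ge\ell_1(F,j)-km\ge jb-km$. So at least $b-km$ records have $u(C)\ge\rho/2$. By (a), at most $km$ of them err at a center of $C$. The others number at least $b/2$, and their points satisfy $\phi(x,C)\ge\rho/4$. Thus
$$\Phi(C,P)\ge b\rho/8=16km\tau/\alpha .\tag{2}$$

*The function $g$ estimates the retired cost.* Let $u\in P_i$, with $i\in H$, be the record of $x$. Put $r=\|x-f_i\|$. By (b), $r^z\le u(f_i)/(1-\alpha)\le2\rho$. It follows that
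$$|\phi(x,C)-\phi(f_i,C)|\le\alpha\phi(x,C)+2r^z/\alpha\le\alpha\phi(x,C)+\tau .\tag{3}$$
For $z=1$, the first step is the triangle inequality. For $z=2$, put $a=\mathrm{dist}(x,C)$; the left side is then at most $2ar+r^2\le\alpha a^2+2r^2/\alpha$.

Let $\pi_i$ be the projection of $\mathbb R$ onto the interval of radius $\tau$ around $\phi(f_i,C)$. Then
$$g(C)=\sum_{i\in H}(\hat n_i-|P_i|)\,\phi(f_i,C)+\sum_{i\in H}\sum_{u\in P_i}\pi_i(u(C)).$$

For the first sum, averaging (3) over $P_i$ gives $\phi(f_i,C)\le2\Phi(C,P_i)/|P_i|+\tau$. Since $|P_i|\ge m/\alpha$, that sum has absolute value at most $2\alpha\Phi(C,X)+km\tau$.

For the second sum, (3) shows that $\pi_i(\phi(x,C))$ is within $\alpha\phi(x,C)$ of $\phi(x,C)$. If $u$ errs at no center of $C$, then $\pi_i(u(C))$ is within $\alpha\phi(x,C)$ of $\pi_i(\phi(x,C))$, because $\pi_i$ is 1-Lipschitz. For the at most $km$ other records, it is within $2\tau$. So the second sum is within $2\alpha\Phi(C,X)+2km\tau$ of $\Phi(C,X)$. Altogether,
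$$|g(C)-\Phi(C,X)|\le4\alpha\,\Phi(C,X)+3km\tau .\tag{4}$$

*The summary is accurate.* By Lemma 1, some $Q^*\in\mathcal Q$ $\alpha$-approximates $X$. By (4), for every $C$,
$$|\Phi(C,Q^*)-g(C)|\le5\alpha\Phi(C,X)+3km\tau\le6\alpha\Phi(C,Q^*)+3km\tau .$$
Hence $\ell_2(Q^*)\le3km\tau$, and so $\ell_2(Q)\le5km\tau$.

Put $E=|\Phi(C,Q)-\Phi(C,X)|$. Using (4) again,
$$E\le6\alpha\big(\Phi(C,X)+E\big)+4\alpha\Phi(C,X)+8km\tau .$$
Since $6\alpha\le1/2$, this and (2) give
$$E\le20\alpha\,\Phi(C,X)+16km\tau\le21\alpha\,\Phi(C,P).$$
As $P=U\cup X$, the set $U\cup Q$ $21\alpha$-approximates $P$.

**Space.** A candidate in either exponential mechanism occupies $\tilde O_\gamma(kd)$ words. Its loss can be computed by scanning $P$ and, for $\ell_2$, enumerating $G^k$. To sample, enumerate the candidates once to find the total weight. Then enumerate them again until the running weight passes a uniformly random fraction of that total. Only one candidate is held at a time. ∎
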